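# On the longitudinal memory of general cosmological gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gravitational wave emerging from the Big Bang permanently changes longitudinal distances in the Friedmann universe. We compute this change exactly for cylindrical and plane waves of arbitrary profile, amplitude and polarization. For cylindrical waves it equals the initial value of one metric perturbation on the axis. For plane waves it is given by a Fredholm determinant and obeys sharp two-sided bounds, the lower of which is attained only by the double soliton of Belinski and Vereshchagin. We also show that, along the direction of a plane wave, luminosity distances stay below those of a coasting universe.

## Introduction

Distant type Ia supernovae are fainter than a decelerating Friedmann model predicts [1], and this is usually attributed to dark energy. Belinski and Vereshchagin [2], building on [3], proposed another mechanism. Inhomogeneities present at the Big Bang decay into strong gravitational waves, which leave behind a Friedmann space with a different measure of distances.

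Their setting, which we keep, is $R_{ik}=\varphi_{,i}\varphi_{,k}$ with the unperturbed scalar field $\varphi=(3/2)^{1/2}\ln t$ and

$$-ds^2=f(-dt^2+dz^2)+g_{ab}dx^adx^b,\qquad g=\alpha G,\quad \det G=1,\qquad f=t(1+F)=te^{\Lambda}. \tag{1}$$

All functions depend on $(t,z)$, and $(x^1,x^2)=(x,y)$. For cylindrical waves $\alpha=tz$ and the flat Friedmann background is $g=t\,\mathrm{diag}(z^2,1)$. For plane waves $\alpha=t$ and the background has constant $G$. In both backgrounds $F=0$.

Let the subscripts $\pm$ denote $\partial_t\pm\partial_z$. The Einstein equations reduce to

$$(\alpha G^{-1}G_t)_t=(\alpha G^{-1}G_z)_z, \tag{2}$$

$$(z\pm t)\Lambda_\pm=\frac{tz}{4}\Big[\mathrm{tr}(G^{-1}G_\pm)^2-\frac{2}{z^2}\Big]\quad\text{(cylindrical)}, \tag{3}$$

$$\Lambda_\pm=\frac t4\,\mathrm{tr}(G^{-1}G_\pm)^2\quad\text{(plane)}. \tag{4}$$

The remaining equation follows from the Bianchi identity. We call a wave *regular* if $g/t$ and $\Lambda$ are smooth up to $t=0$, as they are in [2]. Then $\Lambda$ is constant at $t=0$, and we set it to zero there. The *longitudinal memory* $F_\infty$ is the late-time limit of $F$.

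In [2] this limit was found for three explicit solutions: the cylindrical single soliton, the cylindrical double soliton and the plane double soliton. In terms of their parameters it equals, respectively,

$$\frac{l^2-s^2}{s^2},\qquad \frac{(l_1^2-l_2^2)(l_1^2\lambda_1^2-l_2^2\lambda_2^2)}{l_1^2l_2^2(\lambda_1-\lambda_2)^2},\qquad \frac{\cosh^2\sigma_0}{\sin^2\tau_0}-1 . \tag{5}$$

From these examples it was suggested that the effect is general for solitons, that complex poles increase distances, and that this may imitate cosmic acceleration.

Other work on cosmological memory treats perturbations produced by localized sources [4]. For equation (2), multi-soliton solutions are classical [5], and the late-time behaviour has been studied for spatially periodic waves [6] and by small-data and virial methods [7]. We know of no earlier formula or sharp estimate for $F_\infty$ for a general wave.

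Our tools have a long history. Solving (2) by matrix factorization goes back to Ward and Woodhouse [8] and to Breitenlohner and Maison [9]; see [10] for a review. The coefficient $f$ is related to a loop-group cocycle [9] and to a tau function [11], and tau functions are related to Widom's determinant [12, 13]. The finite-time identity (25) below is a version of these relations. The operator (10) is known as the Lax operator of the half-wave maps equation, where its trace and rank were studied by Gérard and Lenzmann [14].

What we add is the exact late-time limit for general data, the sharp bounds with their case of equality, and the consequences for distances. The results are stated in the next section and derived in the Appendices.

## General gravitational waves on the Friedmann background

### Cylindrical symmetry

Regularity on the axis means that

$$g=t\begin{pmatrix}z^2a&z^2b\\ z^2b&c\end{pmatrix},\qquad ac-z^2b^2=1,\quad a>0, \tag{6}$$

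with $a,b,c$ smooth and even in $z$. The perturbations used in [2] are $H_{11}=a-1$, $H_{12}=zb$ and $H_{22}=c-1$. Appendix I shows that any such data at $t=0$ generate exactly one regular wave, which exists for all $t$ and has the following properties.

**(C1)** The history of the axis repeats the initial radial profile. For all $t$,

$$H_{11}(t,0)=H_{11}(0,t),\qquad 1+F(t,0)=\frac{1+H_{11}(0,t)}{1+H_{11}(0,0)} . \tag{7}$$

**(C2)** Suppose the initial $H_{ab}$ and their first derivatives tend to zero as $z\to\infty$. Then, as $t\to\infty$, $H_{ab}\to0$ uniformly in $z$, and at every fixed $z$ the function $F$ tends to

$$F_\infty=H_{22}(0,0). \tag{8}$$

The first identity in (7) is a nonlinear analogue of Ásgeirsson's mean value theorem [15]. Evaluating $H_{22}(0,0)$ for the two cylindrical solutions of [2] gives the first two expressions in (5). The cylindrical memory therefore does not depend on solitonic structure, and it can take any value greater than $-1$.

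It also has a geometric meaning. By (7), $g_{11}/(z^2f)$ has the constant value $(1+F_\infty)^{-1}$ on the axis. There is no conical singularity exactly when $x$ has period $2\pi\sqrt{1+F_\infty}$. With a smooth axis, distances thus increase if and only if the far region had an angle excess from the beginning. If that region is initially Friedmann space with the full angle $2\pi$, the memory vanishes.

### Plane wave symmetry

Let $G_0(z)$ be any smooth, bounded, real, symmetric, positive matrix function with unit determinant. It generates exactly one regular wave with $G(0,z)=G_0(z)$, which exists for all $t$. If $G_0$ has the same limit at $z\to\pm\infty$, then $G$ tends to that limit uniformly as $t\to\infty$, so the transversal distances return to their Friedmann values.

By (4), $F$ cannot decrease along a future-directed causal curve, as is familiar from Gowdy models [6]. To find its limit, introduce the number

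$$\mathcal D=\frac1{4\pi^2}\iint\frac{\mathrm{tr}\,[G_0(u)^{-1}G_0(v)]-2}{(u-v)^2}\,du\,dv \tag{9}$$

and the integral operator $\mathcal K$ on $L^2(\mathbb R,\mathbb C^2)$ with kernel

$$\mathcal K(u,v)=\frac1{2\pi}\,\frac{G_0(u)-G_0(v)}{u-v}\,\epsilon,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{10}$$

The integrand in (9) is non-negative, and $\mathcal D=0$ only for the background. Thus $\mathcal D$ is a scale-invariant measure of the initial inhomogeneity. Appendix II proves the following for non-constant $G_0$.

**(P1)** The memory is finite if and only if $\mathcal D$ is finite. As $t-|z|\to\infty$, $F$ tends to infinity if $\mathcal D=\infty$. Otherwise it tends to the constant given by

$$1+F_\infty=\sqrt{\det(1+\mathcal K^2)} . \tag{11}$$

**(P2)** For finite $\mathcal D$, the non-zero eigenvalues of $\mathcal K^2$ form pairs $\kappa_j,\kappa_j$ of positive numbers, and

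$$1+F_\infty=\prod_j(1+\kappa_j),\qquad \sum_j\kappa_j=\mathcal D . \tag{12}$$

Consequently

$$\mathcal D\le F_\infty<e^{\mathcal D}-1 . \tag{13}$$

**(P3)** Both bounds are sharp for every value of $\mathcal D$. Equality on the left holds exactly for the plane double solitons of [2], up to a shift of $z$ and a unimodular linear change of $x,y$.

**(P4)** The product (12) has finitely many factors exactly when $G_0$ is rational, which is the solitonic case. For $n$ pairs of simple poles,

$$G_0=G_\infty+\sum_{j=1}^n\Big(\frac{m_jm_j^T}{z-w_j}+\text{c.c.}\Big),\qquad m_j\in\mathbb C^2,\quad \mathrm{Im}\,w_j>0, \tag{14}$$

the memory is an $n\times n$ determinant:

$$1+F_\infty=\det(1+\Gamma\bar\Gamma),\qquad \Gamma_{jk}=\frac{m_j^T\epsilon\,\bar m_k}{w_j-\bar w_k}. \tag{15}$$

For $n=1$, formula (15) gives the third expression in (5). By (12), a general wave stretches distances as a finite or infinite sequence of double solitons would if their factors were multiplied. Among all waves with a given $\mathcal D$, the double soliton produces the *smallest* memory. If $G_0$ has different limits at the two ends, then $\mathcal D=\infty$ and the stretching never saturates.

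### Luminosity distances

A larger $f$ changes the redshift as well as the distance, so it need not make a source of given redshift fainter. Consider any regular plane wave and a light ray along $z$, the direction in which the memory acts. Let the source and the observer move with the matter, and let $Z$ be the redshift.

Put $H_0=(2t\sqrt f)^{-1}$, evaluated at the observer. This is the mean transversal expansion rate there. It is also the Hubble constant of the flat Friedmann model with the same matter density. Appendix III shows that the luminosity distance obeys

$$H_0d_L\le\begin{cases}\tfrac12\big[(1+Z)-(1+Z)^{-1}\big],& Z\le\sqrt3-1,\\[2pt] 3^{-3/2}(1+Z)^2,& Z\ge\sqrt3-1 .\end{cases} \tag{16}$$

The first line is the Hubble diagram of the decelerating background itself. Up to $Z\approx0.73$, therefore, no wave makes a source fainter. For every $Z>0$ the bound lies below the value $\frac12[(1+Z)^2-1]$ of the coasting Milne universe.

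## Summary

The longitudinal memory found in [2] for three solutions is a property of general regular waves with cylindrical or plane symmetry, and it can be read off from the metric at the Big Bang. In the cylindrical case it has either sign and is equivalent to a conical angle present in the data. In the plane case it is always positive, lies within the sharp bounds (13), and needs no statistical assumption about the positions of poles.

The increase of $f$ does not by itself imitate acceleration, since along the direction of a plane wave the Hubble diagram obeys (16). This conclusion concerns the scalar-field model (1), with $H_0$ calibrated as above. Oblique rays, waves crossing at an angle and other kinds of matter are not covered.

## Appendix I

**Factorization.** We use the following standard theorem [16]. A smooth, Hermitian, positive matrix function $N$ on the circle $\lambda=e^{i\theta}$ has a unique representation

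$$N=\chi^\dagger J\chi,\qquad \chi=1+\lambda X+O(\lambda^2). \tag{17}$$

Here $J$ is positive and independent of $\lambda$, and $\chi^{\pm1}$ are holomorphic in the unit disc and smooth up to its boundary. The factors depend smoothly on parameters. If $\det N=1$, uniqueness applied to determinants gives $\det J=1$.

Both symmetries are treated by one construction of the type used in [8]. Let $J_0(\zeta)$ be smooth, Hermitian, positive and unimodular on the complex plane. Define $J(t,\zeta)$ by (17) with

$$N=J_0(\zeta+t\lambda).$$

Then $J$ is smooth and even in $t$, and $J(0,\zeta)=J_0(\zeta)$. The operators

$$L_+=\partial_t+t^{-1}\lambda\partial_\lambda-2\lambda\partial_\zeta,\qquad L_-=\partial_t-t^{-1}\lambda\partial_\lambda-2\lambda^{-1}\partial_{\bar\zeta}$$

annihilate $\zeta+t\lambda$ and $\bar\zeta+t/\lambda$, and hence $N$. Therefore

$$(\chi^\dagger)^{-1}(L_\pm\chi^\dagger)J+L_\pm J+J(L_\pm\chi)\chi^{-1}=0 .$$

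Taking the positive powers of $\lambda$ for $L_+$, and the non-negative powers for $L_-$, gives

$$(L_+\chi)\chi^{-1}=2\lambda J^{-1}J_\zeta,\qquad (L_-\chi)\chi^{-1}=-J^{-1}J_t . \tag{18}$$

The lowest orders are $(tX)_t=2tJ^{-1}J_\zeta$ and $2X_{\bar\zeta}=J^{-1}J_t$. Eliminating $X$, we obtain

$$(tJ^{-1}J_t)_t=4t\,(J^{-1}J_\zeta)_{\bar\zeta}. \tag{19}$$

**Uniqueness.** Equation (19) reads

$$J_{tt}+J_t/t-\nabla^2J=J_tJ^{-1}J_t-4J_{\bar\zeta}J^{-1}J_\zeta .$$

A smooth solution therefore has $J_t=0$ at $t=0$. For the difference $\Delta$ of two solutions with equal data, integrate $|\Delta|^2+|\Delta_t|^2+|\nabla\Delta|^2$ over the sections of a backward light cone. The boundary flux and the term $\Delta_t/t$ contribute non-positively to the derivative of this energy. The other terms are bounded by a constant times the energy. Gronwall's inequality gives $\Delta=0$.

**Two estimates.** Let $\langle\cdot\rangle$ be the mean over the circle and $\delta$ a derivative in a real parameter. Since $\chi(0)=1$, (17) gives

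$$J\le\langle N\rangle,\qquad \delta J=\langle(\chi^\dagger)^{-1}\delta N\,\chi^{-1}\rangle . \tag{20}$$

Suppose $J_0$ is bounded and tends to $J_\infty$ as $|\zeta|\to\infty$, or uniformly as $|\mathrm{Re}\,\zeta|\to\infty$. The fraction of a circle of radius $t$ lying in a fixed strip tends to zero uniformly in the centre, so $\langle N\rangle\to J_\infty$ uniformly. The first relation in (20), together with $\det J=\det J_\infty$, then forces $J\to J_\infty$ uniformly.

The second relation shows that $-\eta N\le\delta N\le\eta N$ implies $-\eta J\le\delta J\le\eta J$.

**Cylindrical waves.** With the metric (6) associate the smooth matrix

$$J=\begin{pmatrix}a&\zeta b\\ \bar\zeta b&c\end{pmatrix},\qquad z=|\zeta| .$$

Then $g/t=d^\dagger Jd$ with $d=\mathrm{diag}(\zeta,1)$. Since $d$ is holomorphic, (19) for $J$ is equivalent at $\zeta\ne0$ to the same equation for the radial function $g/t$, and that is (2).

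This form of $J$ is characterized by two symmetries: $J(\bar\zeta)=\overline{J(\zeta)}$, and $J(e^{i\phi}\zeta)=uJ(\zeta)u^\dagger$ with $u=\mathrm{diag}(e^{i\phi},1)$. By the uniqueness of (17), both pass from $J_0$ to $J$. So $g$ exists for all $t$ and is unique.

Substituting (6) into (3) gives

$$(z\pm t)\Lambda_\pm=\tfrac t2\,n_\pm,\qquad n_\pm=\pm(ca_\pm-ac_\pm)+z\big[b^2+((zb)_\pm)^2-a_\pm c_\pm\big]. \tag{21}$$

We must check that $\Lambda$ is smooth across $z=t$. Equation (2) implies

$$\big[\alpha\,\mathrm{tr}(G^{-1}G_\mp)^2\big]_\pm=-\alpha_\mp\,\mathrm{tr}(G^{-1}G_+G^{-1}G_-). \tag{22}$$

On $z=t$ we have $\alpha_-=0$, so $\alpha\,\mathrm{tr}(G^{-1}G_-)^2=2(1+zn_-)$ is constant along this line. Its value at the origin is $2$, hence $n_-=0$ there.

Since $a,b,c$ are even in both variables, $n_\pm$ vanishes on the whole line $z\pm t=0$. Thus (21) defines smooth functions $\Lambda_\pm$. They are compatible away from these lines by (22), applied to $G$ and to the background, and everywhere by continuity. This determines $\Lambda$.

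At $\zeta=0$ the factorization is explicit. Let $a_0,b_0$ be the initial data at radius $t$. Then

$$\chi=\begin{pmatrix}1&t\lambda b_0/a_0\\0&1\end{pmatrix},\qquad J=\mathrm{diag}(a_0,1/a_0)$$

satisfy $\chi^\dagger J\chi=J_0(t\lambda)$. Hence $a(t,0)=a(0,t)$. On the axis $c=1/a$, and (21) gives $\Lambda_t=a_t/a$. This proves (C1).

Under the hypotheses of (C2), $J_0\to1$ and $\nabla J_0\to0$ at infinity. By (20), $J\to1$ uniformly as $t\to\infty$, and its first derivatives tend to zero uniformly for bounded $\zeta$. These derivatives control $b$ too, because $\partial J_{12}/\partial\,\mathrm{Im}\,\zeta=ib$ at real $\zeta$.

By (21), $\Lambda_z\to0$ uniformly on bounded intervals of $z$. So $1+F(t,z)$ has the same limit as $1+F(t,0)$, namely $1/a(0,0)=c(0,0)$. This proves (C2).

## Appendix II

For plane waves take $J_0(\zeta)=G_0(\mathrm{Re}\,\zeta)$ and $z=\mathrm{Re}\,\zeta$. Then

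$$N=G_0(z+t\cos\theta)=\chi^\dagger G\chi .$$

As $N$ is real and even in $\theta$, uniqueness in (17) shows that $G$ and the Taylor coefficients of $\chi$ are real. Equation (19) becomes (2). The existence, uniqueness and late-time limit of $G$ follow from Appendix I.

**The coefficient $f$ as a determinant.** Let $P$ project onto the non-negative Fourier modes, let $Q=1-P$, and let $T(\phi)=P\phi P$ act on the range of $P$. We use two elementary facts [13]. First, $T(\phi\psi)=T(\phi)T(\psi)$ if $\psi$ or $\phi^\dagger$ is holomorphic in the disc. Second, for smooth symbols with Fourier coefficients $\phi_k,\psi_k$,

$$\mathrm{Tr}\,[T(\phi\psi)-T(\phi)T(\psi)]=\sum_{k>0}k\,\mathrm{tr}\,\phi_k\psi_{-k}. \tag{23}$$

Widom's determinant is $E(N)=\det T(N)T(N^{-1})$. We first derive his variation formula in the form we need. Put $\Omega=N^{-1}\delta N$ and $\tilde\chi(\lambda)=\chi(1/\lambda)$. Since also $N=\tilde\chi^\dagger G\tilde\chi$,

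$$\begin{aligned}\delta\ln E&=\mathrm{Tr}\,[T(N)^{-1}T(\delta N)+T(\delta(N^{-1}))T(N^{-1})^{-1}]\\ &=\mathrm{Tr}\,[T(\chi^{-1})T(\chi\Omega)-T(\Omega\tilde\chi^{-1})T(\tilde\chi)] .\end{aligned}$$

Subtract $T(\Omega)$ from both products and apply (23). Because $\Omega$ is even in $\theta$, the two contributions are equal, and

$$\delta\ln E=2\langle\mathrm{tr}\,\chi\Omega\chi^{-1}Y\rangle,\qquad Y=\lambda\chi_\lambda\chi^{-1}.$$

Here

$$\chi\Omega\chi^{-1}=G^{-1}(\delta\chi\,\chi^{-1})^\dagger G+G^{-1}\delta G+\delta\chi\,\chi^{-1}.$$

Since $Y$ contains only positive powers of $\lambda$, only the first term contributes:

$$\tfrac12\,\delta\ln E=(\delta\chi\,\chi^{-1},Y),\qquad (\phi,\psi)=\langle\mathrm{tr}\,G^{-1}\phi^\dagger G\psi\rangle . \tag{24}$$

On series with real coefficients this is a real symmetric scalar product. Different powers of $\lambda$ are orthogonal, and multiplication by $\lambda$ is an isometry.

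Put $U=\chi_t\chi^{-1}$, $V=\chi_z\chi^{-1}$, $A=G^{-1}G_t$ and $B=G^{-1}G_z$. Equations (18) become

$$U+Y/t=\lambda(V+B),\qquad U-Y/t=V/\lambda-A,$$

and in particular $V=\lambda A+O(\lambda^2)$. Subtracting the squared norms of the two equations gives

$$\tfrac4t(U,Y)=\big(\|V\|^2+\|B\|^2\big)-\big(\|V\|^2-\|A\|^2\big)=\mathrm{tr}(A^2+B^2).$$

Pairing their difference with $V$, and using $(V,\lambda V)=(V,V/\lambda)$, gives $\frac2t(V,Y)=\mathrm{tr}\,AB$.

By (24), $\frac12\ln E$ therefore satisfies both equations (4). It vanishes at $t=0$, so

$$(1+F)^2=E\big(G_0(z+t\cos\theta)\big). \tag{25}$$

**Spectrum.** The next argument applies both on the circle and on the line. On the line, $P$ projects onto the Hardy space of the upper half-plane.

Let $N$ be bounded, real, symmetric, positive and unimodular, and suppose that $\mathcal K_N=i[P,N]\epsilon$ is Hilbert–Schmidt. Since $N^{-1}=-\epsilon N\epsilon$,

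$$1+\mathcal K_N^2=1+[P,N][P,N^{-1}]=PNPN^{-1}P+QNQN^{-1}Q .$$

The two blocks are exchanged by complex conjugation, combined on the circle with multiplication by $\bar\lambda$. The first block is $T(N)T(N^{-1})$. By the Schur complement formula it equals $1+R\,T(N^{-1})$, where

$$R=PNQ\,(QNQ)^{-1}QNP\ge0 .$$

The operator $R\,T(N^{-1})$ is similar to $T(N^{-1})^{1/2}R\,T(N^{-1})^{1/2}$. Its non-zero eigenvalues $\kappa_j$ are thus positive, and their number is the rank of $QNP$. Hence

$$\det(1+\mathcal K_N^2)=E(N)^2,\qquad E(N)=\prod_j(1+\kappa_j),\qquad \mathrm{Tr}\,\mathcal K_N^2=2\sum_j\kappa_j . \tag{26}$$

On the line, with $N=G_0$, the operator $\mathcal K_N$ is (10). For $\Delta=G_0(u)-G_0(v)$ one has

$$\mathrm{tr}(\Delta\epsilon)^2=2\big(\mathrm{tr}[G_0(u)^{-1}G_0(v)]-2\big)=\mathrm{tr}\,[G_0(u)^{-1}\Delta\,G_0(v)^{-1}\Delta].$$

Since $G_0^{\pm1}$ are bounded, the last expression lies between two positive multiples of $|\Delta|^2$. So $\mathcal K$ is Hilbert–Schmidt exactly when $\mathcal D<\infty$, and then $\mathrm{Tr}\,\mathcal K^2=2\mathcal D$.

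**The late-time limit.** On the circle, after conjugation by $e^{i\theta/2}$, the operator $\mathcal K_N$ has the kernel

$$\frac1{2\pi}\,\frac{N(\theta)-N(\theta')}{2\sin\frac12(\theta-\theta')}\,\epsilon,\qquad -\pi<\theta,\theta'<\pi .$$

On each half of the circle, change the variable to $u=z+t\cos\theta$, which runs over $I=(z-t,z+t)$. Using $u-v=-2t\sin\frac{\theta+\theta'}2\sin\frac{\theta-\theta'}2$, we find that $\mathcal K_N$ is unitarily equivalent to the operator with kernel

$$\mathcal K_{t,z}(u,v)=\begin{pmatrix}-\cosh\beta&-\sinh\beta\\ \sinh\beta&\cosh\beta\end{pmatrix}\otimes\mathcal K(u,v),\qquad e^{4\beta}=\frac{(t+z-u)(t-z+v)}{(t-z+u)(t+z-v)} . \tag{27}$$

We extend this kernel by zero outside $I\times I$.

Let $\mathcal D_I$ be the integral (9) restricted to $I\times I$. From (27),

$$\mathrm{Tr}\,\mathcal K_{t,z}^2=\iint_{I\times I}2\cosh2\beta\;\mathrm{tr}\,\mathcal K(u,v)^2\,du\,dv\ \ge\ 4\mathcal D_I .$$

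Then (25) and (26) give $(1+F)^2\ge1+2\mathcal D_I$. This proves (P1) when $\mathcal D=\infty$.

Now let $\mathcal D<\infty$. As $t-|z|\to\infty$, $\beta\to0$ at fixed $u,v$. So the kernel (27) tends pointwise to that of $(-\mathcal K)\oplus\mathcal K$. We claim that the Hilbert–Schmidt norms satisfy

$$\|\mathcal K_{t,z}\|_2^2\le2\|\mathcal K\|_2^2 . \tag{28}$$

By Douglas's formula, $2\pi\|\mathcal K_N\|_2^2$ is the Dirichlet integral of the harmonic extension of $N$, both for the disc and for the half-plane. Extend $G_0$ harmonically into both half-planes. The result is bounded and continuous, with Dirichlet integral $4\pi\|\mathcal K\|_2^2$.

Compose this extension with $\lambda\mapsto z+\frac t2(\lambda+\lambda^{-1})$, which maps the punctured disc conformally onto the plane slit along $\bar I$. We obtain a bounded function on the disc with the same Dirichlet integral and with boundary values $N$; the puncture is removable. Dirichlet's principle gives (28).

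Pointwise convergence and bounded norms imply weak convergence of the kernels in $L^2$. By (28) their norms never exceed the norm of the limit, so the convergence is strong. The squares of the operators then converge in trace norm, and

$$(1+F)^4=\det(1+\mathcal K_{t,z}^2)\longrightarrow\det(1+\mathcal K^2)^2 .$$

This completes (P1). Statement (P2) follows from (26) on the line and from $1+\sum\kappa_j\le\prod(1+\kappa_j)<\exp\sum\kappa_j$.

**Solitons.** Kronecker's theorem [17] states that $QG_0P$ has finite rank exactly when $G_0$ is a rational function plus a function bounded and holomorphic in the upper half-plane. The rank is then the total McMillan degree of the poles in that half-plane. As $G_0$ is real, finite rank means that $G_0$ itself is rational.

For the data (14), put $w_{n+j}=\bar w_j$ and $m_{n+j}=\bar m_j$. Then

$$\mathcal K(u,v)=-\frac1{2\pi}\sum_{j=1}^{2n}\frac{m_j\,m_j^T\epsilon}{(u-w_j)(v-w_j)} .$$

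Its non-zero eigenvalues are those of the $2n\times2n$ matrix

$$-\frac{m_j^T\epsilon\,m_k}{2\pi}\int\frac{dv}{(v-w_j)(v-w_k)}=\begin{pmatrix}0&-i\Gamma\\ i\bar\Gamma&0\end{pmatrix}_{jk} .$$

Substitution into (11) gives (15) and completes (P4).

**Equality in the lower bound.** By (12), $F_\infty=\mathcal D$ exactly when there is a single $\kappa_j$. By Kronecker's theorem this means (14) with $n=1$. After a shift of $z$ and a unimodular change of $x,y$, such data take the form

$$G_0=1+\frac{p+2w_0zS}{z^2+w_0^2},$$

with $p$ and $S$ real and symmetric.

Expand the condition $\det G_0=1$ in powers of $z$. The leading power gives $\mathrm{tr}\,S=0$, so that $S^2$ is a scalar $\kappa$. The others give $\mathrm{tr}\,p=4w_0^2\kappa$, $\mathrm{tr}\,pS=0$ and $\det p=-4w_0^4\kappa$. Hence

$$G_0=1+\frac{2w_0}{z^2+w_0^2}\Big[w_0\kappa+zS\pm w_0\sqrt{1+\kappa}\;\epsilon S\Big]. \tag{29}$$

Conversely, the residue $M$ of (29) at $z=iw_0$ has rank one, and (15) gives

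$$F_\infty=\frac{\mathrm{tr}(M\epsilon\bar M\epsilon)}{4w_0^2}=\kappa .$$

The plane solution of [2] reduces at $t=0$ to (29) with

$$S=\frac1{\sin\tau_0}\begin{pmatrix}\cos\tau_0&\sinh\sigma_0\\ \sinh\sigma_0&-\cos\tau_0\end{pmatrix},\qquad \pm\sqrt{1+\kappa}=-\frac{\cosh\sigma_0}{\sin\tau_0}.$$

Every traceless symmetric $S$ and both signs arise in this way. By uniqueness, the extremal waves are exactly those of [2], and $\kappa$ agrees with (5).

**Sharpness of the upper bound.** Let $\Theta=\prod_{j=1}^n(z-w_j)/(z-\bar w_j)$ and

$$G_0=\cosh r+\sinh r\begin{pmatrix}\mathrm{Re}\,\Theta&\mathrm{Im}\,\Theta\\ \mathrm{Im}\,\Theta&-\mathrm{Re}\,\Theta\end{pmatrix}.$$

In a suitable constant unitary basis the last matrix is off-diagonal, with entries $\Theta$ and $\bar\Theta$. The operator $T(\Theta)$ is an isometry whose range has codimension $n$. Therefore

$$T(G_0)T(G_0^{-1})=1+\sinh^2r\;\mathrm{diag}\big(1-T(\Theta)T(\Theta)^\dagger,\,0\big),$$

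and there are $n$ eigenvalues $\kappa_j=\sinh^2r$. Thus $1+F_\infty=(1+\mathcal D/n)^n$, which tends to $e^{\mathcal D}$ as $n\to\infty$ at fixed $\mathcal D$. This completes (P3).

## Appendix III

A ray along $z$ has the affinely parametrized tangent $f^{-1}(\partial_t\pm\partial_z)$. With the subscript $o$ marking the observer, the redshift is given by $(1+Z)^2=f_o/f$. Put $\xi=\ln(t_o/t)$. By (4), $\nu=-d\Lambda/d\xi\ge0$ along the ray, so

$$\xi\le2\ln(1+Z). \tag{30}$$

Let a prime denote the derivative in the past-directed affine parameter $\varsigma$, normalized to proper distance at the observer. Then

$$\xi'=\frac{\sqrt{f_o}}{tf},\qquad \xi'(0)=2H_0,\qquad \xi''=(2+\nu)\,\xi'^2 .$$

The area distance $d$ satisfies $d(0)=0$ and $d'(0)=1$. Conservation of the transversal momenta of neighbouring rays gives $d^2=t\,t_o\det\int g^{-1}d\varsigma$, so $d$ does not vanish again.

The Sachs focusing equation [18] gives

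$$d''\le-\tfrac12(\varphi')^2d=-\tfrac34\,\xi'^2d .$$

In particular $d$ is concave in $\varsigma$, so once it stops increasing it never increases again. In the variable $\xi$ the inequality reads

$$d_{\xi\xi}+(2+\nu)\,d_\xi+\tfrac34d\le0 .$$

On the initial interval where $d_\xi\ge0$, the function $\eta=-(d_{\xi\xi}+2d_\xi+\frac34d)$ is therefore non-negative. Let $h(\xi)=e^{-\xi/2}-e^{-3\xi/2}$, which is non-negative. Variation of constants gives, on that interval,

$$d(\xi)=\frac{h(\xi)}{2H_0}-\int_0^\xi h(\xi-\xi_1)\,\eta(\xi_1)\,d\xi_1\le\frac{h(\xi)}{2H_0}.$$

Beyond that interval $d$ does not increase. Together with (30), this yields

$$2H_0d\le\max\{h(\xi):0\le\xi\le2\ln(1+Z)\}.$$

The function $h$ increases up to $\xi=\ln3$, where it takes its maximum value $2\cdot3^{-3/2}$. Since $d_L=(1+Z)^2d$ [18], this proves (16).
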